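# A short proof of well-posedness for the Schrödinger–Poisson system on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gérard and Méhats showed that the Schrödinger–Poisson system on $\mathbb S^2$ is well-posed in $H^s$ for every $s>0$. We deduce this theorem from one estimate for the Coulomb interaction of two waves. That estimate follows from the Poisson kernel of the unit ball and the classical bound on sums of two squares. The same ideas give short proofs of their two companion results: instability in $L^2$, and the derivation of the model by strong confinement.

## 1. Introduction and main results

Write $d\sigma$ for the area measure and $\Delta_\sigma$ for the Laplacian of the unit sphere $\mathbb S^2\subset\mathbb R^3$. Charged quantum particles living on $\mathbb S^2$ are described by
$$
i\partial_tu+\Delta_\sigma u=G(|u|^2)u,\quad u(0)=u_0,\qquad G(f)(x)=\frac1{4\pi}\int_{\mathbb S^2}\frac{f(y)}{|x-y|}\,d\sigma(y).\tag{1.1}
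$$
The main theorem on this equation is due to Gérard and Méhats [8].

**Theorem 1.1.** *Let $s>0$ and let $\mathcal B\subset H^s(\mathbb S^2)$ be bounded. There are $T\in(0,\infty]$ and a subspace $X_T$ of $C((-T,T);H^s)$ with the following properties.*

1. *For each $u_0\in\mathcal B$, problem (1.1) has exactly one solution $u\in X_T$.*
2. *For $0<T'<T$, the map $u_0\mapsto u$ is Lipschitz from $\mathcal B$ to $C([-T',T'];H^s)$.*
3. *If $u_0\in H^{s'}$ with $s'>s$, then $u\in C((-T,T);H^{s'})$.*
4. *If $s\ge1$, one may take $T=\infty$, and both $\|u\|_{L^2}$ and $\|\nabla_\sigma u\|_{L^2}^2+\frac12\int G(|u|^2)|u|^2d\sigma$ are conserved.*

The only earlier proof we know is that of [8], which follows Burq, Gérard and Tzvetkov [4] and Gérard and Pierfelice [9]. It obtains a quadrilinear estimate for free waves from a microlocal partition of unity and semiclassical Strichartz estimates. This estimate is transferred to Bourgain spaces, interpolated with a second one, and summed over four dyadic frequencies.

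We replace these steps by a direct bound for the positive quantity
$$
I(u,v)=\int_{\mathbb R}\int_{\mathbb S^2}G(|u|^2)|v|^2\,d\sigma\,dt .
$$
We freeze the two space variables and integrate in time first, which is a one-dimensional problem. What remains involves only the potential $G(|f|^2)$ of a single spherical harmonic $f$, and Cauchy's formula controls it.

Several ingredients have precedents. The function spaces and the use of lattice point counts go back to Bourgain [2], and to [4] on the sphere. The weighted Cauchy–Schwarz argument is in the style of [12]. Integrating in time first is also the approach to linear estimates in [5], and [11] likewise reduces such estimates to one dimension. Time exponents below $1/2$ are familiar from boundary value problems [7]. The small ball bound (2.7) is due to Sogge [14, (4.1)], who uses a $TT^*$ argument and oscillatory integrals. We give an elementary proof on the sphere.

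The second result of [8] shows that $s=0$ must be excluded.

**Theorem 1.2.** *Let $T>0$ and let $\mathcal B$ be a ball of $L^2(\mathbb S^2)$ centered at $0$. The map $u_0\mapsto u\in C([-T,T];L^2)$ is not uniformly continuous on $\mathcal B\cap H^1$ for the $L^2$ norm.*

Our proof follows the evolution of a highest weight harmonic, as was done for the cubic equation in [3, 1].

The third result derives the model from an equation on $\mathbb R^3$. For $x=r\sigma$ and $x'=r'\sigma'$, put
$$
V_c^\varepsilon(x)=\frac1{\varepsilon^{2}}V_c\Big(\frac{r-1}\varepsilon\Big),\qquad V(f)(x)=\int\frac{f(x')\,dx'}{4\pi|x-x'|},\qquad \mathbb G(f)(x)=\int\frac{f(x')\,dx'}{4\pi|\sigma-\sigma'|}.
$$
Define spaces $Y$ and $\mathcal B^1$ of functions on $\mathbb R^3$ by
$$
\|f\|_Y^2=\|f\|_{L^2}^2+\|\nabla_\sigma f\|_{L^2}^2,\qquad\|f\|_{\mathcal B^1}^2=\|\nabla f\|_{L^2}^2+\|(V_c^\varepsilon)^{1/2}f\|_{L^2}^2 .
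$$
Let $H=-\Delta+V_c^\varepsilon=H_r-r^{-2}\Delta_\sigma$, where $H_r$ has quadratic form $\|\partial_rf\|_{L^2}^2+\|(V_c^\varepsilon)^{1/2}f\|_{L^2}^2$. Throughout, $\Pi_n$ is the projector onto spherical harmonics of degree $n$ in $\sigma$, and $\Pi_{\le M}$, $\Pi_{>M}$ are the corresponding sums.

**Theorem 1.3.** *Let $V_c$ be smooth, with $V_c(z)\ge c|z|^\alpha$ for some $c>0$ and $\alpha>2$. Suppose that*
$$
\sup_{0<\varepsilon\le1}\big(\|u_0^\varepsilon\|_Y+\varepsilon\|u_0^\varepsilon\|_{\mathcal B^1}\big)<\infty,\qquad\lim_{M\to\infty}\limsup_{\varepsilon\to0}\|\Pi_{>M}u_0^\varepsilon\|_Y=0.
$$
*Then the equations*
$$
i\partial_tu^\varepsilon=Hu^\varepsilon+V(|u^\varepsilon|^2)u^\varepsilon,\qquad i\partial_tv^\varepsilon=(H_r-\Delta_\sigma)v^\varepsilon+\mathbb G(|v^\varepsilon|^2)v^\varepsilon,
$$
*with data $u_0^\varepsilon$, have unique solutions $u^\varepsilon\in C(\mathbb R;L^2\cap\mathcal B^1)$ and $v^\varepsilon\in C(\mathbb R;Y)$. Moreover $H_r^{1/2}v^\varepsilon\in C(\mathbb R;L^2)$, and for every $T>0$,*
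$$
\lim_{\varepsilon\to0}\ \sup_{|t|\le T}\|u^\varepsilon(t)-v^\varepsilon(t)\|_Y=0 .
$$

Two hypotheses of [8] are not needed here: the bounds on derivatives of $V_c$, and the condition on radial oscillations of the data. The statement in [8] also places $v^\varepsilon$ in $C(\mathbb R;\mathcal B^1)$. The proof there controls the radial part of this norm, as does ours, and we make no claim about $r^{-1}\nabla_\sigma v^\varepsilon$ near the origin.

## 2. The Schrödinger–Poisson system on the sphere

Set $\langle x\rangle=1+|x|$, $\lambda_n=n(n+1)$, $S(t)=e^{it\Delta_\sigma}$ and $\hat u(\tau)=\int e^{it\tau}u(t)\,dt$. The Bourgain space $X^{s,b}$ is defined by
$$
\|u\|_{s,b}^2=\sum_{n\ge0}\langle n\rangle^{2s}\int_{\mathbb R}\langle\tau-\lambda_n\rangle^{2b}\|\Pi_n\hat u(\tau)\|_{L^2}^2\,d\tau .
$$
This norm is equivalent to that of $S(-t)u(t)$ in $H^b(\mathbb R;H^s)$. We use two classical facts.

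- **(A)** For every $\delta>0$, an integer $k\ge1$ has $O(k^\delta)$ representations as a sum of two squares [10, §18.7].
- **(B)** If $0\le b<1/2$, multiplication by the indicator of an interval $J$ is bounded on $H^b(\mathbb R)$, uniformly in $J$ [13, Ch. 1, §11].

Fact (B) carries over to $X^{s,b}$. It also gives $\|\mathbf 1_Ju\|_{s,b}\to0$ as $|J|\to0$ for each $u\in X^{s,b}$. Indeed, for $u\in X^{s,b'}$ with $b<b'<1/2$ this follows from Hölder's inequality between the exponents $0$ and $b'$, and such $u$ are dense.

Everything rests on the following estimate, proved in Section 2.2.

**Proposition 2.1.** *Let $0<a\le1$ and $b=\frac12-\frac a{40}$. Then*
$$
I(u,v)\le C\|u\|_{a,b}^2\|v\|_{0,b}^2 .
$$

### 2.1. Well-posedness via the interaction estimate

We prove Theorem 1.1. Take $a=\min(s,1)$ and $b$ as above. Let $X_T$ consist of the $u\in C((-T,T);H^s)$ such that $\mathbf 1_Ju\in X^{s,b}$ for every compact interval $J\subset(-T,T)$. By (B), this class contains the usual Bourgain classes with time exponent above $1/2$. The symmetry $u\mapsto\bar u(-t)$ lets us consider only $t\ge0$.

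*Step 1. The nonlinearity.* Write $N(u_1,u_2,u_3)=G(u_1\bar u_2)u_3$ and $N(u)=N(u,u,u)$. The Cauchy–Schwarz inequality for the measure $|x-y|^{-1}d\sigma(x)\,d\sigma(y)\,dt$ gives
$$
\int_{\mathbb R}\int_{\mathbb S^2}G(|u_1u_2|)\,|u_3u_4|\le I(u_1,u_3)^{1/2}I(u_2,u_4)^{1/2}.\tag{2.1}
$$
The form $I$ is symmetric, and $u_1,u_2$ may be exchanged on the left. Proposition 2.1 and duality therefore show that $N(u_1,u_2,u_3)$ is locally integrable and that, for each $j\in\{1,2,3\}$,
$$
\|N(u_1,u_2,u_3)\|_{0,-b}\le C\|u_j\|_{0,b}\prod_{i\ne j}\|u_i\|_{a,b}.\tag{2.2}
$$

Since $G$ commutes with rotations, it preserves the degree of spherical harmonics. Thus $N(\Pi_{\le M}u_1,\Pi_{\le M}u_2,\Pi_{\le M}u_3)$ has degree at most $3M$. Subtracting this term and applying (2.2), we find
$$
\|\Pi_{>3M}N(u_1,u_2,u_3)\|_{0,-b}\le C\sum_j\|\Pi_{>M}u_j\|_{0,b}\prod_{i\ne j}\|u_i\|_{a,b}.
$$
Square, multiply by $M^{2s-1}$, sum over the integers $M\ge1$, and add the square of (2.2). Since $1+\sum_{1\le M<n/c}M^{2s-1}\simeq\langle n\rangle^{2s}$ for $c=1$ and $c=3$, we obtain
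$$
\|N(u_1,u_2,u_3)\|_{s,-b}\le C\sum_j\|u_j\|_{s,b}\prod_{i\ne j}\|u_i\|_{a,b}.\tag{2.3}
$$
The same holds with any $s'>s$ in place of $s$, keeping $a$ and $b$ fixed.

*Step 2. Existence and Lipschitz dependence.* Let $J=[0,T]$ with $T\le1$, and put
$$
DF(t)=\int_{t-1}^tS(t-t')F(t')\,dt'.
$$
The operator $D$ multiplies $\Pi_n\hat F(\tau)$ by $\widehat{\mathbf 1_{[0,1]}}(\tau-\lambda_n)$. From $|\widehat{\mathbf 1_{[0,T]}}(\tau)|\le\min(T,2/|\tau|)$ we get
$$
\|DF\|_{s,1-b}\le C\|F\|_{s,-b},\qquad\|\mathbf 1_JS(t)u_0\|_{s,b}\le CT^{1/2-b}\|u_0\|_{H^s}.\tag{2.4}
$$
If $F$ vanishes for $t<0$, then $DF$ is the Duhamel integral on $J$. Hence a function $u\in X^{s,b}$ vanishing outside $J$ solves (1.1) on $J$ exactly when it is a fixed point of
$$
\Phi(u)=\mathbf 1_J\big(S(t)u_0-iDN(u)\big).
$$
By (2.3), (2.4) and (B), with $C$ independent of $T$,
$$
\|\Phi(u)\|_{s,b}\le CT^{1/2-b}\|u_0\|_{H^s}+C\|u\|_{a,b}^2\|u\|_{s,b},\tag{2.5}
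$$
$$
\|\Phi(u)-\Phi(v)\|_{s,b}\le C\big(\|u\|_{s,b}+\|v\|_{s,b}\big)^2\|u-v\|_{s,b}.\tag{2.6}
$$
Choose $\eta>0$ with $8C\eta^2\le1$, and then $T$ with $CT^{1/2-b}\|u_0\|_{H^s}\le\eta/2$ on $\mathcal B$. Then $\Phi$ is a $\frac12$-contraction of the ball of radius $\eta$, and its fixed point is a Lipschitz function of $u_0$. As $1-b>1/2$, the space $X^{s,1-b}$ embeds in the bounded continuous $H^s$-valued functions. So (2.3) and (2.4) show that $u\in C(J;H^s)$, with Lipschitz dependence in that norm too.

*Step 3. Uniqueness.* Suppose that two solutions $u,v\in X_T$ agree at time $t_0$, and let $J=[t_0,t_0+h]$. Both $\mathbf 1_Ju$ and $\mathbf 1_Jv$ are fixed points of the translated map $\Phi$. Their $X^{s,b}$ norms tend to $0$ with $h$, so (2.6) forces them to coincide for small $h$. By continuity, $u=v$ at all later times.

*Step 4. Regularity and global existence.* Let $u_0\in H^{s'}$ with $s'>s$. Estimate (2.5) holds at the level $s'$ with some constant $C'$. Decrease $\eta$ so that $C'\eta^2\le1/2$, and decrease $T$ accordingly. The iterates $\Phi^k(0)$ are then bounded by $2C'\|u_0\|_{H^{s'}}$ in $X^{s',b}$, and so is their limit. As in Step 2, $u\in C(J;H^{s'})$ with norm $O(\|u_0\|_{H^{s'}})$. The length of $J$ depends only on $s$, $s'$ and a bound for $\|u_0\|_{H^s}$, so repeating the argument proves assertion 3.

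The space $H^2$ is an algebra on which $G$ is bounded. Solutions with $H^2$ data thus lie in $C(H^2)\cap C^1(L^2)$. Pairing the equation with $u$ and with $\partial_tu$ gives the two conservation laws, and assertion 2 extends them to $H^1$ data. They bound the $H^1$ norm, so $H^1$ solutions are global.

Finally, $a$ and $b$ are the same for all $s\ge1$. For data in a bounded subset of $H^s$, the preceding argument shows that these global solutions belong to $X_\infty$ and are uniformly bounded in $H^s$ on $[-T',T']$. Finitely many applications of Step 2 give the Lipschitz bound there. ∎

### 2.2. The interaction estimate

We need one lemma in space and one in time.

**Lemma 2.2.** *If $f$ is a spherical harmonic of degree $n$, then*
$$
\|G(|f|^2)\|_{L^\infty}\le C\log(n+2)\|f\|_{L^2}^2 .
$$

*Proof.* Fix $x_0\in\mathbb S^2$ and let $B_\rho=\{y\in\mathbb S^2:|y-x_0|<\rho\}$, which has area at most $\pi\rho^2$. We claim that
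$$
\int_{B_\rho}|f|^2d\sigma\le C\rho\|f\|_{L^2}^2.\tag{2.7}
$$
By duality, it suffices to show that $\|\Pi_ng\|_{L^2}^2\le C\rho$ when $g$ is supported in $B_\rho$ and $\|g\|_{L^2}=1$. For $|z|<1$ we have
$$
h(z):=\sum_{m\ge0}z^m\|\Pi_mg\|_{L^2}^2=\frac1{4\pi}\iint\frac{(1-z^2)\,g(y)\overline{g(x)}}{\big((1-z)^2+z|x-y|^2\big)^{3/2}}\,d\sigma(x)\,d\sigma(y).
$$
For $0\le z<1$ this is Poisson's formula for the unit ball. It extends holomorphically to the disc, because the polynomial in the denominator has its zeros on $|z|=1$.

The series gives $|h|\le1$. If $|1-z|\ge4\rho$ and $x,y\in B_\rho$, the polynomial has modulus at least $\frac34|1-z|^2$. In that case
$$
|h(z)|\le C|1-z|^{-2}\|g\|_{L^1}^2\le C\rho^2|1-z|^{-2}.
$$
Since $h$ is continuous on the closed disc, Cauchy's formula yields
$$
\|\Pi_ng\|_{L^2}^2\le\frac1{2\pi}\int_{-\pi}^\pi|h(e^{i\theta})|\,d\theta\le C\int_{\mathbb R}\min\Big(1,\frac{\rho^2}{\theta^2}\Big)d\theta\le C\rho .
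$$
This proves (2.7). The addition theorem also gives $\|f\|_{L^\infty}^2\le\frac{2n+1}{4\pi}\|f\|_{L^2}^2$. Therefore
$$
4\pi G(|f|^2)(x_0)=\int_0^\infty\int_{B_\rho}|f|^2d\sigma\,\frac{d\rho}{\rho^2}\le C\|f\|_{L^2}^2\int_0^\infty\min\big(\langle n\rangle\rho^2,\rho,1\big)\frac{d\rho}{\rho^2},
$$
and the last integral is $O(\log(n+2))$. ∎

**Lemma 2.3.** *If $0<a\le1$ and $\beta=1-a/10$, then*
$$
\sup_{\tau\in\mathbb R}\sum_{n,m\ge0}\langle n\rangle^{-a}\langle\tau-\lambda_n-\lambda_m\rangle^{-\beta}<\infty .
$$

*Proof.* Let $\lambda_p$ be an eigenvalue nearest to $\tau$. Then
$$
2|\tau-\lambda_m|\ge|\lambda_m-\lambda_p|=|m-p|(m+p+1).\tag{2.8}
$$
The right side is at least $(m-p)^2$, so
$$
\sup_{\tau}\sum_m\langle\tau-\lambda_m\rangle^{-\gamma}<\infty\qquad\text{for }\gamma>\tfrac12.\tag{2.9}
$$
Write $k=\lambda_n+\lambda_m$. The terms with $m=p$ have bounded sum by (2.9).

A term with $\langle\tau-k\rangle\ge\langle n\rangle^4$ is at most $\langle n\rangle^{-1-a}\langle\tau-k\rangle^{1/4-\beta}$. These terms have bounded sum as well: apply (2.9) in $m$, then sum in $n$.

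For the remaining terms, (2.8) gives $m\le2|\tau-\lambda_m|\le4\langle n\rangle^4$, whence $\langle n\rangle^{-a}\le C\langle k\rangle^{-a/8}$. Since $4k+2=(2n+1)^2+(2m+1)^2$, fact (A) shows that each $k$ occurs $O(\langle k\rangle^{a/72})$ times. These terms contribute at most
$$
C\sum_{k\ge0}\langle k\rangle^{-a/9}\langle\tau-k\rangle^{-\beta}\le C\sum_{k\ge0}\Big(\langle k\rangle^{-\beta-a/9}+\langle\tau-k\rangle^{-\beta-a/9}\Big),
$$
which is bounded because $\beta+a/9>1$. ∎

*Proof of Proposition 2.1.* By density and Fatou's lemma, we may assume that $u$ and $v$ are finite sums of spherical harmonics with Schwartz coefficients in time. Put $u_n=\Pi_nu$, $v_m=\Pi_mv$ and
$$
U(y)=\sum_n\langle n\rangle^a\int\langle\mu-\lambda_n\rangle^{2b}|\hat u_n(\mu,y)|^2d\mu,\qquad W(x)=\sum_m\int\langle\mu-\lambda_m\rangle^{2b}|\hat v_m(\mu,x)|^2d\mu .
$$
Fix $x$ and $y$. The Fourier transform of $t\mapsto u(t,y)v(t,x)$ is
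$$
\frac1{2\pi}\sum_{n,m}\int\hat u_n(\mu,y)\,\hat v_m(\tau-\mu,x)\,d\mu .
$$
Apply Cauchy–Schwarz in $(n,m,\mu)$ with the weights appearing in $U$ and $W$, and integrate in $\tau$. By Plancherel's theorem,
$$
\int|u(t,y)v(t,x)|^2dt\le C\,U(y)W(x)\,\sup_\tau\sum_{n,m}\int\frac{\langle n\rangle^{-a}\,d\mu}{\langle\mu-\lambda_n\rangle^{2b}\langle\tau-\mu-\lambda_m\rangle^{2b}} .
$$
Since $\frac14<b<\frac12$, the integral in $\mu$ is at most $C\langle n\rangle^{-a}\langle\tau-\lambda_n-\lambda_m\rangle^{1-4b}$. As $4b-1=\beta$, the supremum is finite by Lemma 2.3. Dividing by $|x-y|$ and integrating in $x$ and $y$, we get
$$
I(u,v)\le C\|G(U)\|_{L^\infty}\|W\|_{L^1}.
$$
Now $\|W\|_{L^1}=\|v\|_{0,b}^2$. Lemma 2.2, applied to each $\hat u_n(\mu,\cdot)$, gives $\|G(U)\|_{L^\infty}\le C\|u\|_{a,b}^2$, because $\log(n+2)\le C\langle n\rangle^a$. ∎

The proof of Theorem 1.1 is now complete.

### 2.3. Instability in $L^2$

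We prove Theorem 1.2. Let $\phi_n$ be $(x_1+ix_2)^n$ normalized in $L^2$, and put $q_n=\int G(|\phi_n|^2)|\phi_n|^2d\sigma$. Lemma 2.2 gives $q_n=O(\log n)$. The measures $|\phi_n|^2d\sigma$ converge weakly to the uniform probability measure on the equator, whose Coulomb energy is infinite. Truncating the kernel, we see that $q_n\to\infty$.

Let $u$ be the solution with data $\delta\phi_n$, where $0<\delta\le1$. By uniqueness, rotation by an angle $\theta$ about the $x_3$ axis multiplies $u$ by $e^{in\theta}$. Hence $u=c(t)\phi_n+w$ with $w=\Pi_{>n}u$. Subtracting $\lambda_n$ times the squared $L^2$ norm from the energy gives
$$
\sum_{m>n}(\lambda_m-\lambda_n)\|\Pi_mw\|_{L^2}^2\le q_n .
$$
Set $\|f\|_*=\sum_m\langle m\rangle^{1/10}\|\Pi_mf\|_{L^2}$. By Cauchy–Schwarz,
$$
\|w\|_*^2\le q_n\sum_{m>n}\frac{\langle m\rangle^{1/5}}{(m-n)(m+n+1)}\le Cq_nn^{-3/4}\le Cn^{-2/3}.
$$
Lemma 2.2 and Cauchy–Schwarz also give $\|G(f\bar g)\|_{L^\infty}\le C\|f\|_*\|g\|_*$. It follows that
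$$
\|N(u)-N(c\phi_n)\|_{L^2}\le Cn^{1/5-1/3},\qquad \delta^2-|c|^2=\|w\|_{L^2}^2\le Cn^{-2/3}.
$$
Projecting the equation on $\phi_n$ yields $i\dot c=(\lambda_n+\delta^2q_n)c+o(1)$. Therefore
$$
u(t)=\delta e^{-it(\lambda_n+\delta^2q_n)}\phi_n+o(1)\quad\text{in }L^2,
$$
as $n\to\infty$, uniformly for $|t|\le T$ and $\delta\le1$.

Fix $\delta$ smaller than the radius of $\mathcal B$, and let $\delta_n^2=\delta^2-\pi/(Tq_n)$ for large $n$. The distance between the data $\delta\phi_n$ and $\delta_n\phi_n$ tends to $0$. The distance between the solutions at time $T$ tends to $2\delta$. ∎

## 3. Asymptotic analysis

In this section $\|\cdot\|$ is the norm of $L^2(\mathbb R^3)$, and we omit the superscript $\varepsilon$ on solutions.

### 3.1. Estimates for the Poisson nonlinearity

For $K=V$ or $K=\mathbb G$, put
$$
N_K(f_1,f_2,f_3)=K(f_1\bar f_2)f_3,\qquad[f]_K=\|K(|f|^2)\|_{L^\infty}^{1/2}.
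$$
Both kernels are positive and symmetric, so the argument for (2.1) and (2.2) gives, for each $j$,
$$
\|N_K(f_1,f_2,f_3)\|\le\|f_j\|\prod_{i\ne j}[f_i]_K.\tag{3.1}
$$
Both kernels are rotation invariant. Leibniz's rule for the three rotation fields then yields
$$
\|N_K(f_1,f_2,f_3)\|_Y\le C\sum_j\|f_j\|_Y\prod_{i\ne j}[f_i]_K.\tag{3.2}
$$
Since $V$ also commutes with $\nabla$, estimate (3.2) holds for $K=V$ with $L^2\cap\mathcal B^1$ in place of $Y$.

We next bound $[f]_K$. Because $|\sigma-\cdot|^{-1}\in L^{3/2}(\mathbb S^2)$ and $H^1(\mathbb S^2)\subset L^6$, we have $[f]_{\mathbb G}\le C\|f\|_Y$. Hardy's inequality gives $[f]_V^2\le C\|f\|\,\|\nabla f\|$. The lower bound on $V_c$ gives, for $\eta>0$,
$$
\|\mathbf 1_{|r-1|>\eta}f\|\le C_\eta\,\varepsilon^{1+\alpha/2}\|(V_c^\varepsilon)^{1/2}f\|.\tag{3.3}
$$
As observed in [8], the orthogonality of $\sigma-\sigma'$ and $\sigma+\sigma'$ implies $|x-x'|\ge\frac{r+r'}2|\sigma-\sigma'|$. Use this for $r'\ge1/2$, and use Hardy's inequality with (3.3) for $r'<1/2$. The result is
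$$
[f]_V^2\le C\|f\|_Y^2+C\varepsilon^{1+\alpha/2}\|f\|_{\mathcal B^1}^2.\tag{3.4}
$$
The last term is $o(1)$ when $\|f\|_{\mathcal B^1}=O(1/\varepsilon)$, since $\alpha>2$.

### 3.2. Proof of Theorem 1.3

*Step 1. The two Cauchy problems.* The map $N_V$ is bounded on $L^2\cap\mathcal B^1$, the form domain of $H$. The contraction principle and the usual conservation of mass and energy [6, Ch. 3] give a unique global $u$, with $\|u\|+\varepsilon\|u\|_{\mathcal B^1}\le C$. By (3.2), $u$ also belongs to $C(\mathbb R;Y)$.

The potential $\mathbb G(|v|^2)$ is independent of $r$ and is unchanged when $v$ is replaced by $e^{itH_r}v$. This substitution therefore removes $H_r$ from the second equation. Since $N_{\mathbb G}$ is bounded on $Y$, the form domain of $-\Delta_\sigma$, the same argument gives a unique global $v$. It satisfies $\|v(t)\|_Y\le A$, with $A>0$ independent of $t$ and $\varepsilon$.

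For bounded $h$, the function $h(H_r)v$ solves a linear Schrödinger equation with real bounded potential, so its $L^2$ norm is constant. Hence $H_r^{1/2}v$ is continuous in $L^2$, with constant norm $O(1/\varepsilon)$.

By time reversal we may work on $[0,T]$. Let $[0,T_\varepsilon]$ be the largest initial subinterval on which $\|u\|_Y\le2A$. Fix a sequence $\varepsilon\to0$. All estimates below are uniform on $[0,T_\varepsilon]$, where $[u]_V\le C$ by (3.4).

*Step 2. High angular frequencies.* Let $(w,K)$ be $(u,V)$ or $(v,\mathbb G)$. The function $N_K(\Pi_{\le M}w)$ has angular degree at most $3M$, and the angular projectors are contractions of $Y$ and $\mathcal B^1$. Thus (3.2) and (3.4) give
$$
\|\Pi_{>3M}N_K(w)\|_Y\le C\|\Pi_{>M}w\|_Y+o(1).
$$
Both linear groups commute with the projectors and preserve the norm of $Y$. Duhamel's formula and Fatou's lemma then show that the bounded function
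$$
\theta(t)=\lim_{M\to\infty}\limsup_{\varepsilon\to0}\ \sup_{0\le t'\le\min(t,T_\varepsilon)}\|\Pi_{>M}w(t')\|_Y
$$
satisfies $\theta(t)\le\theta(0)+C\int_0^t\theta$. Since $\theta(0)=0$ by hypothesis, $\theta=0$.

*Step 3. Convergence in $L^2$.* Let $\chi(r)$ be smooth, equal to $0$ for $r\le1/3$ and to $1$ for $r\ge2/3$. The function $z=u-\chi v$ is continuous in $Y\cap\mathcal B^1$. In the dual of that space, it solves
$$
i\partial_tz=Hz+N_V(u)-\chi N_{\mathbb G}(v)-R,\qquad R=2\chi'\partial_rv+(\Delta\chi)v+\chi(r^{-2}-1)\Delta_\sigma v .
$$
Consequently $\frac d{dt}\|z\|^2=2\operatorname{Im}\big(N_V(u)-\chi N_{\mathbb G}(v)-R,\,z\big)$.

The first two terms of $R$ have norm $O(1/\varepsilon)$ and are supported in $r\le2/3$. There $z$ has norm $O(\varepsilon^{\alpha/2})$ by (3.3), so they contribute $o(1)$. After integration by parts in $\sigma$, the third term contributes at most
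$$
C\|\chi(r^{-2}-1)\nabla_\sigma v\|\le C\eta+CM\|\mathbf 1_{|r-1|>\eta}v\|+C\|\Pi_{>M}v\|_Y
$$
for any $0<\eta<1/3$ and $M\ge1$. This is $o(1)$, as one sees by letting $\varepsilon\to0$, then $M\to\infty$ and $\eta\to0$.

By (3.1) and (3.3), $\|N_{\mathbb G}(u)-\chi N_{\mathbb G}(v)\|\le C\|z\|+o(1)$. It remains to compare the two potentials. Both are bounded, so
$$
\|N_V(u)-N_{\mathbb G}(u)\|^2\le C\iint\kappa\,|u(x)|^2|u(x')|^2dx\,dx',\qquad\kappa=\Big|\frac1{|x-x'|}-\frac1{|\sigma-\sigma'|}\Big|.
$$
The region where $|r-1|>\eta$ or $|r'-1|>\eta$ contributes at most
$$
C\big([u]_V^2+[u]_{\mathbb G}^2\big)\|\mathbf 1_{|r-1|>\eta}u\|^2=o(1).
$$
The complementary region contributes at most
$$
C\|u\|_Y^2\|u\|^2\sup_{|r-1|,\,|r'-1|\le\eta}\|\kappa\|_{L^{3/2}(d\sigma')}.
$$
The norm of $\kappa$ does not depend on $\sigma$, and the supremum tends to $0$ with $\eta$ by dominated convergence.

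We conclude that $\frac d{dt}\|z\|^2\le C\|z\|^2+o(1)$. Since $\|z(0)\|=o(1)$, Gronwall's lemma and (3.3) give $\|u-v\|=o(1)$.

*Step 4. Conclusion.* For every $M\ge1$,
$$
\|u-v\|_Y\le CM\|u-v\|+\|\Pi_{>M}u\|_Y+\|\Pi_{>M}v\|_Y .
$$
Steps 2 and 3 give $\|u-v\|_Y=o(1)$ on $[0,T_\varepsilon]$. In particular $\|u\|_Y<2A$ on this interval for small $\varepsilon$, which forces $T_\varepsilon=T$. ∎
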